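# High dimensional parameter tuning for event generators at near-optimal cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tuning a Monte Carlo event generator means minimising a $\chi^2$ that can only be evaluated by generating events. For $d$ parameters, a polynomial surrogate of degree $k$ needs $\binom{d+k}{k}$ generator runs, and splitting the fit into weighted sub-tunes gives up convergence. We present an algorithm that tunes all parameters together with $O(kd)$ runs per iteration and provably converges within a convex basin of the best fit. For polynomial responses of degree $k\ge3$ and a best fit away from the range limits, its asymptotic event cost is within a factor $4.74$ of a lower bound for all black-box tuning methods, in every dimension. For analytic responses it attains the exact optimal constant. Its saving over a global cubic fit grows at least linearly with $d$. All results are analytical.

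## 1. Introduction and Motivation

Predictions for collider experiments rely on event generators whose shower and hadronisation models contain tens of free parameters. These are fitted to data, and the fit must be repeated whenever a model changes. Its cost is dominated by event generation.

The standard tool, Professor [2], replaces every histogram bin by a polynomial in the parameters. To reach higher dimensions, Bellm and Gellersen introduced Autotunes [1], which splits the parameters into groups, gives each group its own bin weights, and iterates. They applied it to 18 Pythia and 22 Herwig parameters. Many other methods have followed. To our knowledge, it has remained open how many events a tune needs and which method comes close to that number.

We answer both questions for methods that treat the generator as a black box. For a response of degree $k$ and an event budget $T$, our algorithm achieves, to leading order,

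$$
\mathbb E\,[\chi^2(\hat x)-\chi^2_*]\;\le\;\frac{\big(\sqrt D+k\sqrt{\chi^2_*S}\big)^2}{T}.
$$

Here $\chi_*^2$ is the value at the best fit, $D$ is an effective number of parameters, and $S$ measures the fit uncertainties relative to the allowed ranges. We prove a matching lower bound for all adaptive methods.

Section 2 defines the problem and reviews existing tools. Section 3 describes the algorithm, and Section 4 examines its convergence and that of weighted sub-tunes. Section 5 contains the optimality theorem and a comparison with Professor. We conclude in Section 6. The longer proofs are in the appendices.

## 2. Current State

We rescale the allowed ranges so that $x\in[-1,1]^d$. Let $f(x)\in\mathbb R^m$ be the exact prediction for $m$ bins and $R$ the data. Both are multiplied by the square root of a fixed weight matrix, such as the inverse data covariance. Define

$$
r=f-R,\qquad \chi^2=|r|^2,\qquad J=\partial f/\partial x,\qquad g=J^\top r,\qquad A=\partial g/\partial x .
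$$

Thus $g$ and $A$ are half the gradient and half the Hessian of $\chi^2$. We write $|v|_M^2=v^\top Mv$, and $\preceq$ for the positive semidefinite order.

We call $f$ *regular* if $\chi^2$ has a unique minimiser $x^*$ in the box, $x^*$ is interior, $A_*\succ0$ and $\chi^2_*>0$. A star denotes the value at $x^*$. The error of a tune is $\Delta(x)=\chi^2(x)-\chi^2_*$.

A *run* at $x$ with budget $\tau$ returns $Y=f(x)+\xi$. Runs use independent seeds. For every unit vector $u$ and a fixed $\Lambda\ge3$ we assume

$$
\mathbb E\,\xi=0,\qquad \mathbb E(u\cdot\xi)^2\le 1/\tau,\qquad \mathbb E(u\cdot\xi)^4\le\Lambda/\tau^2. \tag{1}
$$

One unit of budget is therefore a number of events for which Monte Carlo errors do not exceed the errors used in $\chi^2$. Bins may be correlated. The total budget is $T$, and we ignore the rounding of event numbers.

We consider two classes of response.

- $\mathcal P_k$ contains the polynomials of total degree at most $k$, with norm $\|f\|=\sup|f|$ over the box. This is the model behind [1, 2].
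- $\mathcal A_a$ contains the responses that extend to bounded holomorphic maps on $E_a^d$, where $E_a=\{\cos z:|\mathrm{Im}\,z|<a\}$. The norm is $\sup|f|$ over $E_a^d$. Every response analytic on the closed box, such as a pole-free rational function, lies in some $\mathcal A_a$.

### 2.1 Existing Tools: Capabilities and Restrictions

Apprentice adds rational surrogates and automatic weights to the Professor approach [3]. Other methods use Bayesian optimisation or neural networks [4], or re-centred scans [5]. History matching maps all acceptable regions of parameter space [6]. Reweighting avoids new runs for those parameters whose event weights have been implemented inside the generator [7]. It is not a black-box method and lies outside our comparison.

For black-box tuning, three restrictions remain.

- A global surrogate spends events on all its coefficients. Yet $x^*$ is characterised by $J^\top r=0$, which involves only values and first derivatives at one point.
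- Sub-tunes with different weights need not decrease any common objective.
- General noisy optimisation methods guarantee an error of order $(d^2/T)^{1-1/\lambda}$ for smoothness of order $\lambda$ [8]. This was recently shown to be sharp for every fixed finite $\lambda>2$ [9]. These results determine neither the rate nor the constant for the two classes above.

### 2.2 Suggested Improvements

We measure $r$ and $J$ at the current point only, but from runs spread over the whole box. Wide spacing keeps the variance small, and an exact differentiation formula removes the bias that wide spacing would normally cause.

Several ingredients are classical. The formula is due to M. Riesz [10], and its use with optimised sample sizes is familiar from quantum parameter-shift rules [11]. Inscribed ellipses come from Sarantopoulos's work on Bernstein inequalities [12]. Varying all parameters at once goes back to Hotelling and Spall [13]. The iteration is stochastic approximation with an estimated Jacobian [14] and Polyak–Juditsky averaging [15].

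The closest statistical work concerns optimal designs for univariate slopes and response-surface optima [16], and efficient estimation of analytic functions [17]. Our contribution is the combined design with $O(kd)$ points and the proof that it matches a lower bound for the tuning problem.

## 3. The Algorithm

The algorithm has four parts:

A. Choose sign patterns that specify how the parameters vary together.

B. Run the generator along one ellipse for each pattern.

C. Combine the runs into an estimate of $g$.

D. Update all parameters, iterate and average.

### 3.1 Choose the Sign Patterns (Design)

A *design* is a list $s_1,\dots,s_p\in\{\pm1\}^d$ with weights $\pi_j>0$ that sum to one. Its moment matrix is $\Gamma=\sum_j\pi_js_js_j^\top$. These matrices form a compact convex set $\mathcal C$. The algorithm needs $\Gamma$ to be invertible.

Let $W(x)=\mathrm{diag}\big((1-x_i^2)^{-1/2}\big)$. The cost will be expressed through

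$$
D=\mathrm{tr}(A_*^{-1}J_*^\top J_*),\quad C=W_*A_*^{-1}W_*,\quad S_\Gamma=\mathrm{tr}(C\Gamma^{-1}),\quad S=\min_{\Gamma\in\mathcal C,\ \Gamma\succ0}S_\Gamma . \tag{2}
$$

In the usual approximation $A_*=J_*^\top J_*$ one has $D=d$.

The default design takes $d$ columns of a Hadamard matrix of order $p<2d$ and uses the rows with equal weights. It has $\Gamma=I$, so

$$
S\le S_I=\sum_i\frac{\sigma_i^2}{1-x_i^{*2}},\qquad\sigma_i^2=(A_*^{-1})_{ii},
$$

where $\sigma_i$ is the fit uncertainty of parameter $i$ in units of its half-range.

Correlated parameters allow better designs. Suppose $C$ approaches $ss^\top$ for a sign vector $s$. Then $S_I$ approaches $d$, while $\Gamma=(1-\eta)ss^\top+\eta I$ with small $\eta$ gives $S_\Gamma$ close to one. The choice of $\Gamma$ thus takes over the role of parameter grouping in [1].

Few patterns are always enough.

**Lemma 1.** For $0<\epsilon<1$ there is a design with $p\le\lceil d/\epsilon^2\rceil$ and $S_\Gamma\le\big(\frac{1+\epsilon}{1-\epsilon}\big)^2S$.

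*Proof.* Let $\Gamma_0$ attain $S$. By [18], any sum $\Gamma_0$ of positive rank-one $d\times d$ matrices has a nonnegative reweighting $\Gamma_1$, with at most $\lceil d/\epsilon^2\rceil$ terms, such that $(1-\epsilon)^2\Gamma_0\preceq\Gamma_1\preceq(1+\epsilon)^2\Gamma_0$. Each $s_js_j^\top$ has trace $d$, so the new weights sum to at most $(1+\epsilon)^2$. Normalising them proves the claim. ∎

### 3.2 Run the Generator (Ellipses)

Write the current point as $x_i=\cos\theta_i$ with $0<\theta_i<\pi$. For a pattern $s$, define

$$
\gamma_s(t)_i=\cos(\theta_i-s_it)=x_i\cos t+s_i\sqrt{1-x_i^2}\,\sin t .
$$

This ellipse stays inside the box and has $\gamma_s(0)=x$ and $\gamma_s'(0)=W^{-1}s$. For $l=1,\dots,2k$, put

$$
t_l=\frac{(2l-1)\pi}{2k},\qquad c_l=\frac{(-1)^{l-1}}{4k\sin^2(t_l/2)} .
$$

Riesz's formula [10] states that $\varphi'(0)=\sum_lc_l\varphi(t_l)$ for every trigonometric polynomial $\varphi$ of degree at most $k$, and that $\sum_l|c_l|=k$.

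We split the budget $\tau$ of an iteration into $\tau_0=\alpha\tau$ and $\tau_1=(1-\alpha)\tau$, with $0<\alpha<1$. We then make $2kp+1$ parallel runs:

- one run $Y_0$ at $x$, with budget $\tau_0$;
- one run $Y_{jl}$ at each $\gamma_{s_j}(t_l)$, with budget $\tau_1\pi_j|c_l|/k$.

Let $\beta$ be the supremum over $x$ and $s$ of the differentiation error $\big|\sum_lc_lf(\gamma_s(t_l))-JW^{-1}s\big|$.

**Lemma 2.** If $f\in\mathcal P_k$, then $\beta=0$. If $f\in\mathcal A_a$, then

$$
\beta\le\frac{4\|f\|(k+1)e^{-a(k+1)}}{(1-e^{-a})^2}.
$$

*Proof.* In the first case $f\circ\gamma_s$ is a trigonometric polynomial of degree at most $k$. In the second it is periodic, holomorphic and bounded by $\|f\|$ for $|\mathrm{Im}\,t|<a$. Its Fourier coefficient of frequency $\omega$ therefore has norm at most $\|f\|e^{-a|\omega|}$.

On $e^{i\omega t}$ the formula is exact for $|\omega|\le k$, and otherwise errs by at most $k+|\omega|\le2|\omega|$. Hence $\beta\le4\|f\|\sum_{\omega>k}\omega e^{-a\omega}$, which gives the bound. ∎

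### 3.3 Combine the Runs (Gradient)

We set

$$
Z_j=\sum_lc_lY_{jl},\qquad \hat J=\sum_j\pi_jZ_js_j^\top\Gamma^{-1}W,\qquad \hat g=\hat J^\top(Y_0-R).
$$

**Lemma 3.** Let $G=W\Gamma^{-1}W$. Then $\mathbb E\hat J=J+B$ with $B^\top B\preceq\beta^2G$. Moreover, $\mathbb E\hat g=g+B^\top r$ and

$$
\mathrm{Cov}\,\hat g\preceq\frac{(J+B)^\top(J+B)}{\tau_0}+\Big(\chi^2(x)+\frac m{\tau_0}\Big)\frac{k^2}{\tau_1}G. \tag{3}
$$

*Proof.* We have $\mathbb EZ_j=JW^{-1}s_j+\beta_j$ with $|\beta_j|\le\beta$. The first terms contribute exactly $J$ to $\mathbb E\hat J$. For the rest, Cauchy–Schwarz gives

$$
|Bv|\le\beta\sum_j\pi_j|s_j^\top\Gamma^{-1}Wv|\le\beta|v|_G .
$$

The budgets were chosen so that

$$
\mathrm{Cov}\,Z_j\preceq\sum_l\frac{c_l^2\,k}{\tau_1\pi_j|c_l|}\,I=\frac{k^2}{\tau_1\pi_j}\,I .
$$

With $\delta J=\hat J-\mathbb E\hat J$, independence of the $Z_j$ gives $\mathrm{Cov}(\delta J^\top y)\preceq|y|^2k^2G/\tau_1$ for every fixed $y$. Finally,

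$$
\hat g=g+B^\top r+(J+B)^\top\xi_0+\delta J^\top(r+\xi_0).
$$

The last term has mean zero given $\xi_0$, so the two random terms are uncorrelated. Since $\mathbb E|r+\xi_0|^2\le\chi^2+m/\tau_0$, (3) follows. ∎

For polynomial responses, $\hat g$ is thus exactly unbiased. With the default design, each of the $d$ derivatives has the variance bound it would have if the whole budget $\tau_1$ were spent on it alone.

### 3.4 Update and Average (Iteration)

The algorithm is given a basin of the best fit. This is a compact convex set $U\subset(-1,1)^d$ with $x^*$ in its interior, together with $H\succ0$ and $0<\mu<1$ such that

$$
\mu H\preceq A(x)\preceq H\qquad\text{for all }x\in U. \tag{4}
$$

Every regular response has one: take a small ball, $H=2A_*$ and $\mu=1/4$. Starting from any $x_0\in U$, we iterate

$$
x_{n+1}=\Pi\big(x_n-H^{-1}\hat g(x_n)\big),
$$

where $\Pi$ is the projection onto $U$ in the norm $|\cdot|_H$.

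Fix an integer $q\ge1$. Set $N_0=\lceil\mu^{-1}\ln T\rceil$, $N=qN_0$ and $\tau=T/(N_0+N)$. The tune $\hat x$ is the mean of $x_{N_0},\dots,x_{N_0+N-1}$. For $f\in\mathcal A_a$ we use

$$
k=\Big\lceil\frac{\ln T+2\ln\ln T}{2a}\Big\rceil. \tag{5}
$$

For fixed $q$, $\mu$ and $\epsilon$, the whole tune uses $O(kd\ln T)$ runs.

## 4. Testing and Findings

The tests in this section are analytical. We first treat a finite budget, then the limit of high precision, and finally the weighted sub-tunes of [1].

### 4.1 Convergence with a finite budget

Put $D_H=\sup_U\mathrm{tr}(H^{-1}J^\top J)$, $S_H=\sup_U\mathrm{tr}(H^{-1}G)$ and $\kappa=S_H(k^2/\tau_1+2\beta^2/\mu)$. If $J^\top J\preceq H$ on $U$, then $D_H\le d$.

**Theorem 1.** Assume (1), (4) and $\kappa\le\mu/2$. Then, for every $n$,

$$
\mathbb E\Delta(x_n)\le\Big(1-\frac\mu2\Big)^n|x_0-x^*|_H^2+\frac2\mu\Big[\frac{2D_H}{\tau_0}+\kappa\Big(\chi^2_*+\frac m{\tau_0}\Big)\Big].
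$$

*Proof.* Let $e_n=x_n-x^*$. Then $g(x_n)=\bar Ae_n$, where $\bar A$ is the average of $A$ on the segment from $x^*$ to $x_n$. Condition (4) gives

$$
|e_n-H^{-1}g(x_n)|_H\le(1-\mu)|e_n|_H,\qquad\Delta(x_n)\le|e_n|_H^2. \tag{6}
$$

Lemma 3 gives $|H^{-1}B^\top r|_H^2\le\beta^2S_H\chi^2(x_n)$. The projection does not increase the distance to $x^*$. We now use (3) with the inequalities $((1-\mu)u+v)^2\le(1-\mu)u^2+v^2/\mu$ and $(J+B)^\top(J+B)\preceq2J^\top J+2B^\top B$. This yields

$$
\mathbb E\big[|e_{n+1}|_H^2\,\big|\,x_n\big]\le(1-\mu)|e_n|_H^2+\frac{2D_H}{\tau_0}+\kappa\Big(\chi^2(x_n)+\frac m{\tau_0}\Big).
$$

Insert $\chi^2(x_n)\le\chi^2_*+|e_n|_H^2$ and $\kappa\le\mu/2$, and iterate. ∎

The bound has no hidden constants, and the number $\binom{d+k}{k}$ does not appear.

### 4.2 Cost at high precision

Averaging removes $H$ and $\mu$ from the leading term.

**Theorem 2.** Let $f$ be regular and assume (1) and (4). Let either $f\in\mathcal P_k$, or $f\in\mathcal A_a$ with $k$ given by (5). As $T\to\infty$,

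$$
T\,\mathbb E\Delta(\hat x)\le\Big(1+\frac1q\Big)\Big[\frac D\alpha+\frac{k^2\chi^2_*S_\Gamma}{1-\alpha}\Big]+o(k^2). \tag{7}
$$

The infimum of the bracket over $\alpha$ is $\big(\sqrt D+k\sqrt{\chi^2_*S_\Gamma}\big)^2$.

The proof is in Appendix A. For $D\approx d$, fixed $\chi_*^2$ and bounded relative uncertainties, the event cost is linear in $d$.

The best $\alpha$ and $\Gamma$ need not be known beforehand. Spend a budget $T/\ln T$ on a pilot. Use half of it to run the default design, which gives a consistent estimate of $x^*$. Use the other half for first and second central differences at that point, with step $T^{-1/8}$. These $O(d^2)$ extra runs estimate $C$, $D$ and $\chi_*^2$ consistently.

Then minimise the estimated bracket over $\Gamma\succeq\eta I$ and $\alpha\in[\eta,1-\eta]$. The remainder in (7) is uniform on this set. By bounded convergence, (7) holds with the minimum of the true bracket over the set, which tends to the unrestricted infimum as $\eta\to0$. Optimising $\Gamma$ costs no events, although we do not claim that it can be done in polynomial time.

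### 4.3 Weighted sub-tunes under ideal conditions

Autotunes forms absolute slopes $\mathcal N_i^j$ of bin $i$ with respect to parameter $j$. They are normalised first by the spread of the bin and then by their sum over bins. A group $\mathcal B$ is tuned with the weights

$$
w_i=\Big(\sum_{j\in\mathcal B}\mathcal N_i^j\Big)^2\Big/\sum_j\mathcal N_i^j .
$$

This sweep has no analogue of Theorem 1, even for a linear response without noise.

**Proposition 1.** For any group size $n$, let $d=m=3n$, $R=0$ and $f(x)=Jx$ with $J=\frac{5n}2I-\mathbf 1\mathbf 1^\top$. Compute the weights from exact slopes and equal ranges, and hold them fixed. For every grouping and order, the exact solution $x=0$ is an unstable fixed point of the sweep.

*Proof.* By symmetry, all normalisations are constants. The weights are proportional to $u=(7n/2-2)^2$ for $i\in\mathcal B$ and to $v=n^2$ otherwise.

By strict convexity and symmetry, the sub-tune sets all parameters in $\mathcal B$ to a common value $y$. Let $y'$ and $y''$ be the means of the other two groups. Stationarity reads

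$$
\tfrac32u\big(\tfrac32y-y'-y''\big)-v\big(\tfrac12(y'+y'')-2y\big)=0,
$$

so that

$$
y=\rho\,\frac{y'+y''}2,\qquad\rho=\frac{12u+4v}{9u+8v}.
$$

Since $u/v\ge9/4>4/3$, we have $\rho>1$. If all three means are positive, their minimum grows by at least a factor $\rho$ in every sweep, for as long as the range limits are not reached. ∎

The matrix $J$ has condition number only 5. For three groups of six, as in the Pythia tune of [1], $\rho>1.26$. This does not show that the published tunes diverged, since Autotunes also makes an initial global fit and adapts its ranges. It shows that the weighted sweep can amplify an arbitrarily small error.

## 5. Results

### 5.1 The optimal cost of a tune

A *black-box method* makes any prescribed finite number of runs in the box, with total budget at most $T$, and returns a point $\hat x$. It may choose the positions and budgets adaptively and at random. This covers the methods of [1–6] when they are used to produce a best fit.

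For a regular response $f_0$ in either class, define

$$
\mathcal E_T(\delta)=\inf_{\text{methods}}\ \sup_{\|f-f_0\|\le\delta}\ \mathbb E\,\Delta_f(\hat x).
$$

The supremum is over responses in that class and over noise satisfying (1). The method is allowed to know $f_0$. Below, $D$, $S$ and $\chi_*^2$ refer to $f_0$, and $\mathrm{Ch}_k$ is the Chebyshev polynomial of degree $k$.

**Theorem 3.**

(a) Let $f_0\in\mathcal P_k$ with $k\ge3$ and $|x_i^*|\le\cos(\pi/2k)$ for all $i$. Then

$$
D+b^2\chi_*^2S\le\lim_{\delta\to0}\liminf_{T\to\infty}T\mathcal E_T(\delta)\le\lim_{\delta\to0}\limsup_{T\to\infty}T\mathcal E_T(\delta)\le\big(\sqrt D+k\sqrt{\chi_*^2S}\big)^2
$$

with $b^2=(2-\sqrt3)k^2$. The outer bounds differ by a factor of at most $3+\sqrt3<4.74$. If every $x_i^*$ is a zero of $\mathrm{Ch}_k$, one may take $b=k$, and the factor is at most 2.

(b) Let $f_0\in\mathcal A_a$. Then

$$
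\lim_{\delta\to0}\liminf_{T\to\infty}\frac{T\,\mathcal E_T(\delta)}{\ln^2T}=\lim_{\delta\to0}\limsup_{T\to\infty}\frac{T\,\mathcal E_T(\delta)}{\ln^2T}=\frac{\chi_*^2S}{4a^2}.
$$

In both cases the algorithm of Section 3 attains the upper bound within any prescribed factor larger than one, using $O(kd\ln T)$ runs.

*Proof.* The lower bounds are proved in Appendix B.

Both norms control derivatives on the box, by Markov's and Cauchy's inequalities respectively. For small $\delta$, all responses within $\delta$ of $f_0$ are therefore regular and share one basin (4). The quantities (2) depend continuously on $f$, and the remainder in (7) is uniform. Apply Theorem 2 with the design of Lemma 1 and large $q$. In (a), optimise $\alpha$. In (b), take $\alpha$ small and use $k\sim\ln T/(2a)$.

The factors in (a) follow from Cauchy–Schwarz:

$$
\big(\sqrt D+k\sqrt{\chi_*^2S}\big)^2\le(1+k^2/b^2)\,(D+b^2\chi_*^2S).\qquad∎
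$$

The condition in (a) covers at least the central 86% of each range. For odd $k$, the factor 2 applies at the centre of the box. The lower bounds hold around every response that meets the hypotheses, so they do not rest on a specially constructed example.

### 5.2 Comparison with a global polynomial fit

We now compare with the Professor procedure in the case where its model is exact. Let $f\in\mathcal P_3$ be regular, and let the noise be Gaussian with covariance $I/\tau$.

Choose any sampling box within the allowed ranges, with half-widths $h_i$ and with $x^*$ in its interior. Draw any fixed number, at least $\binom{d+3}3$, of independent uniform points and give them equal budgets. Fit a cubic to each bin by least squares, and minimise the surrogate $\chi^2$.

**Proposition 2.** This procedure has

$$
\liminf_{T\to\infty}T\,\mathbb E\Delta\ \ge\ K_0D+K_1\chi_*^2\sum_i\frac{\sigma_i^2}{h_i^2},
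$$

with the following constants.

| Position of $x^*$ in the sampling box | $K_0$ | $K_1$ |
|---|---|---|
| Anywhere | $1+\frac45d$ | $3+\frac{27}{20}(d-1)$ |
| Centre | $1+\frac54d$ | $15+\frac{15}4d$ |
| Offset $\pm h_i/\sqrt3$ in every coordinate | $\binom d3$ | $3\binom{d-2}2$ |

The last row is the root-mean-square (r.m.s.) offset of a uniformly placed optimum. The proof is in Appendix C.

Suppose $S_I\le z\sum_i\sigma_i^2/h_i^2$. By Cauchy–Schwarz and (7), our default design with optimal $\alpha$ and large $q$ reduces the asymptotic number of events by a factor of at least

$$
\big(1/K_0+9z/K_1\big)^{-1}.
$$

If all $|x_i^*|\le\sqrt3/2$, one may take $z=4$. The factor then exceeds $d/28$ for every choice of sampling box.

For a perfectly re-centred box, $h_i\le1-|x_i^*|$, so $z=1$ is allowed. For the full box with r.m.s. offsets, $z=3/2$, and the factor grows as $d^2$. Evaluating these formulas gives:

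| $d$ | Minimum runs, global cubic | Our runs per iteration | Event saving, re-centred box | Event saving, r.m.s. offset |
|---|---|---|---|---|
| 18 | 1330 | 121 | ≥ 6.5 | ≥ 25 |
| 22 | 2300 | 145 | ≥ 7.8 | ≥ 41 |
| 100 | 176851 | 601 | ≥ 32 | ≥ 1049 |

The Hadamard orders used are 20, 24 and 100. The event savings count all iterations.

## 6. Conclusion and Outlook

We have given a tuning algorithm that handles many parameters without splitting them into groups or changing the objective. It needs $O(kd)$ runs per iteration and has an explicit error bound at finite budget. Its asymptotic event cost is optimal within a universal factor for polynomial responses, and exactly optimal for analytic ones.

The results have the following limits.

- A convex basin must be supplied, together with the degree $k$ or the width $a$. Separate minima call for a global method such as [6].
- The optimal constants and savings are limits $T\to\infty$ at fixed $d$. Optimality refers to the least favourable noise allowed by (1).
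- Biases of ratio observables, shared random seeds and event reweighting are outside the model.
- The iterations are sequential and leave no reusable global surrogate.

We have not run the method on a generator. The natural next step is to apply it to the LEP tunes of [1] and find the budget at which the asymptotic savings set in.

## Appendix A. The averaged iteration

We prove Theorem 2. Let $\|\cdot\|_2$ and $\|\cdot\|_4$ be the $L^2$ and $L^4$ norms of $|\cdot|_H$, and put $\nu=k/\sqrt\tau$. Lemma 2, (5) and $N\asymp\ln T$ give

$$
\beta+\nu^2+\nu/N=o(k/\sqrt T),\qquad\nu^3=o(k^2/T). \tag{8}
$$

All constants below are independent of $T$ and $k$. They depend on $f$ only through bounds on $\|f\|$, on three derivatives of $f$ in $U$, and on the distance from $x^*$ to $\partial U$. They depend on the design only through $\Gamma^{-1}$, and stay bounded for $\alpha\in[\eta,1-\eta]$. This gives the uniformity used in the main text.

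**Size of the iterates.** Consider independent centred variables with $\mathbb EX_i^2\le v_i$ and $\mathbb EX_i^4\le\Lambda v_i^2$. Since $\Lambda\ge3$, they satisfy $\mathbb E(\sum X_i)^4\le\Lambda(\sum v_i)^2$. Each entry of $\delta J$ therefore has $L^4$ norm $O(\nu)$. The decomposition in Lemma 3 and the independence of $\xi_0$ and $\delta J$ give $\|\hat g-g\|_4=O(\nu)$.

Let $y_{n+1}=x_n-H^{-1}\hat g(x_n)$. By (6),

$$
\|e_{n+1}\|_4\le\|y_{n+1}-x^*\|_4\le(1-\mu)\|e_n\|_4+O(\nu).
$$

As $(1-\mu)^{N_0}\le1/T$, both $\|e_n\|_4$ and $\|y_{n+1}-x^*\|_4$ are $O(\nu)$ for $n\ge N_0$.

**Linearisation.** Put $\zeta_n=\hat g(x_n)-\mathbb E[\hat g(x_n)\mid x_n]$, and define $\omega_n$ by

$$
H(e_n-e_{n+1})=A_*e_n+\zeta_n+\omega_n .
$$

The remainder $\omega_n$ has three parts.

1. The bias $B^\top r$ is $O(\beta)$.
2. The nonlinearity $g(x_n)-A_*e_n$ is $O(|e_n|^2)$.
3. The projection moves $y_{n+1}$ by at most $|y_{n+1}-x^*|_H$, and not at all in a fixed neighbourhood of $x^*$. Its contribution is thus $O(|y_{n+1}-x^*|^2)$.

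Hence $\|\omega_n\|_2=O(\beta+\nu^2)$ for $n\ge N_0$. On averaging over the last $N$ iterations, the left side telescopes to a term of norm $O(\nu/N)$. By (8),

$$
\Big\|\hat x-x^*+A_*^{-1}\frac1N\sum_n\zeta_n\Big\|_2=o(k/\sqrt T).
$$

**Leading term.** The $\zeta_n$ are martingale differences and hence uncorrelated. The functions $J$, $G$ and $\chi^2$ are Lipschitz on $U$, while $\beta$, $\nu$ and $m/\tau_0$ tend to zero. So (3) gives

$$
\mathbb E\Big|\frac1N\sum_n\zeta_n\Big|^2_{A_*^{-1}}\le\frac1{N\tau}\Big[\frac D\alpha+\frac{k^2\chi_*^2S_\Gamma}{1-\alpha}+o(k^2)\Big].
$$

Here $N\tau=Tq/(1+q)$. Finally, $\Delta(\hat x)=|\hat x-x^*|_{A_*}^2+O(|\hat x-x^*|^3)$, and the cubic term has mean $O(\nu^3)$. This proves (7). ∎

## Appendix B. The lower bound

We first construct bounded polynomials with a large slope at a prescribed point.

**Lemma 4.** Let $k\ge3$ and $|x|\le\cos(\pi/2k)$. There is a polynomial $Q$ of degree at most $k$ with $|Q|\le1$ on $[-1,1]$ and $\sqrt{1-x^2}\,Q'(x)=b$, where $b^2=(2-\sqrt3)k^2$. At a zero of $\mathrm{Ch}_k$ one may take $b=k$. For fixed $x\in(-1,1)$ and $k\to\infty$ one may take $b=(1-o(1))k$.

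*Proof.* At a zero, use $\pm\mathrm{Ch}_k$. In general, write $x=\cos\theta$, and let $\phi_-\le\theta\le\phi_+$ be consecutive angles among $(2j-1)\pi/2k$, $j=1,\dots,k$. At these angles $|\mathrm{Ch}_k'(\cos\phi_\pm)|=k/\sin\phi_\pm$.

Consider two affine maps. The first fixes $-1$ and sends $x$ to $\cos\phi_+$. The second fixes $1$ and sends $x$ to $\cos\phi_-$. Both map $[-1,1]$ into itself. Composing them with $\mathrm{Ch}_k$ gives polynomials for which $\sin\theta\,|Q'(x)|$ equals

$$
k\frac{\tan(\theta/2)}{\tan(\phi_+/2)}\qquad\text{and}\qquad k\frac{\tan(\phi_-/2)}{\tan(\theta/2)} .
$$

The square of the larger value is at least their product, which is $k^2\exp\big(-\int_{\phi_-}^{\phi_+}d\psi/\sin\psi\big)$.

For fixed $\theta$ the integral tends to zero as $k\to\infty$. By convexity and symmetry of $1/\sin\psi$, it is largest on the outermost interval. There it equals $\int_1^3y\,du/\sin(yu)$ with $y=\pi/2k$, which increases with $y$. The worst case is thus $k=3$, where the exponential is $\tan(\pi/12)=2-\sqrt3$. Multiplying $Q$ by a suitable constant of modulus at most one gives the required slope exactly. ∎

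We now prove the lower bounds of Theorem 3. Take Gaussian noise with covariance $I/\tau$. In case (b), use the degree $k=\lfloor(\ln T-2\ln\ln T)/2a\rfloor$. Choose $Q_i$ by Lemma 4 at $x_i^*$, scaled to a common value of $b$. The symbol $\tilde O$ hides powers of $\ln T$.

**A family of nearby generators.** Let the columns of $V$ be an orthonormal basis of the range of $J_*$, and let $\hat r=r_*/|r_*|$. Since $J_*^\top r_*=0$, we have $V^\top\hat r=0$. For $\vartheta=(u,v)$, set

$$
f_\vartheta(x)=f_0(x)+Vu+\hat r\sum_iv_iQ_i(x_i).
$$

Give the components of $\vartheta$ independent prior densities $h^{-1}\cos^2(\pi t/2h)$ on $[-h,h]$, with $h^2=\ln T/T$. The Fisher information of this prior is $\varepsilon TI$, where $\varepsilon=\pi^2/\ln T$.

In case (a), clearly $\|f_\vartheta-f_0\|\to0$. In case (b), Bernstein's lemma [19] gives $|Q_i|\le e^{ak}\le\sqrt T/\ln T$ on $E_a$, so the same holds. For large $T$ the whole family lies within $\delta$ of $f_0$.

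**Displacement of the optimum.** Markov's inequality $\sup|Q'|\le k^2\sup|Q|$ on $[-1,1]$ [19] shows that $f_\vartheta-f_0$ and its first three derivatives are $\tilde O(T^{-1/2})$ on the box. For large $T$ there is therefore a unique minimiser $x_\vartheta$, close to $x^*$. Since

$$
g_\vartheta(x^*)=J_*^\top Vu+b|r_*|W_*v+\tilde O(1/T),
$$

Taylor expansion of $g_\vartheta(x_\vartheta)=0$ gives

$$
x_\vartheta=x^*-L\vartheta+\tilde O(1/T),\qquad L\vartheta=A_*^{-1}\big(J_*^\top Vu+b|r_*|W_*v\big). \tag{9}
$$

**Reduction to a quadratic loss.** Fix $\eta\in(0,1)$. For large $T$, we have $A_\vartheta\succeq(1-\eta)A_*$ on a fixed ball around $x^*$. Outside this ball, $\Delta_\vartheta$ exceeds a positive constant.

Let $\tilde x$ be the projection of the output $\hat x$ onto $\{|x-x^*|_{A_*}\le T^{-1/4}\}$ in the norm $|\cdot|_{A_*}$. This set contains $x_\vartheta$. Then

$$
\Delta_\vartheta(\hat x)\ge(1-\eta)|\tilde x-x_\vartheta|_{A_*}^2. \tag{10}
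$$

For $\hat x$ in the fixed ball this follows from strong convexity, because projection does not increase the distance to $x_\vartheta$. For $\hat x$ outside, it holds because the right side is at most $4T^{-1/2}$.

**Information available to any method.** Let the runs be at $z_t$ with budgets $\tau_t$. By adding a run if necessary, we may assume $\sum_t\tau_t=T$. The rule that selects the runs does not involve $\vartheta$. The score is therefore

$$
\sum_t\tau_t\,\partial_\vartheta f_\vartheta(z_t)^\top\big(Y_t-f_\vartheta(z_t)\big),
$$

a sum of martingale differences. With $\mathbf Q(z)=(Q_i(z_i))_i$ and $V^\top\hat r=0$, the Fisher information is

$$
\mathbb E\sum_t\tau_t\,\mathrm{diag}\big(I,\ \mathbf Q(z_t)\mathbf Q(z_t)^\top\big).
$$

For any $y\in[-1,1]^d$, independent signs with means $y_i$ have $\mathbb E\,ss^\top=yy^\top+\mathrm{diag}(1-y_i^2)\succeq yy^\top$. Since $\mathcal C$ is compact and convex, the information averaged over the prior satisfies $\bar{\mathcal I}\preceq T\,\mathrm{diag}(I,\Gamma)$ for some $\Gamma\in\mathcal C$. In other words, every adaptive strategy is dominated by a design of sign patterns.

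Adding the prior information gives

$$
\bar{\mathcal I}+\varepsilon TI\preceq(1+\varepsilon)T\,\mathrm{diag}(I,\Gamma'),\qquad\Gamma'=\frac{\Gamma+\varepsilon I}{1+\varepsilon}\in\mathcal C .
$$

**Conclusion.** The van Trees inequality [20] applies to a smooth likelihood and a prior density of finite information that vanishes on the boundary of its box. It states that the error matrix of any estimator of $L\vartheta$, averaged over the prior, is at least $L(\bar{\mathcal I}+\mathcal I_{\rm prior})^{-1}L^\top$. Applying it to $x^*-\tilde x$ and using $VV^\top J_*=J_*$ gives

$$
\mathbb E|\tilde x-x^*+L\vartheta|_{A_*}^2\ge\frac{D+b^2\chi_*^2\,\mathrm{tr}(C\Gamma'^{-1})}{(1+\varepsilon)T}\ge\frac{D+b^2\chi_*^2S}{(1+\varepsilon)T}.
$$

The remainder in (9) is negligible by the triangle inequality in $L^2$. The supremum over responses is at least the prior average. Using (10), and letting $T\to\infty$ and then $\eta\to0$, proves (a). In case (b) we have $b\sim\ln T/(2a)$, which gives the stated constant. ∎

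## Appendix C. Variance of the global fit

We prove Proposition 2. Rescale the sampling box to coordinates $y\in[-1,1]^d$. Let $\Phi$ be the vector of products, of total degree at most three, of the orthonormal Legendre polynomials

$$
p_1=\sqrt3\,y,\qquad p_2=\tfrac{\sqrt5}2(3y^2-1),\qquad p_3=\tfrac{\sqrt7}2(5y^3-3y).
$$

Let $M$ be the sample mean of $\Phi\Phi^\top$. It is almost surely invertible, and $\mathbb EM=I$. Convexity of matrix inversion gives $\mathbb EM^{-1}\succeq I$.

Given the sampled points, the fitted coefficients have covariance $M^{-1}/T$, independently for each bin. To first order in $T^{-1/2}$, the tune is displaced by $-A_*^{-1}(J_*^\top\delta f+\delta J^\top r_*)$, where $\delta f$ and $\delta J$ are the surrogate errors at $x^*$. The two terms are uncorrelated because $J_*^\top r_*=0$. Fatou's lemma then gives

$$
\liminf_{T\to\infty} T\,\mathbb E\Delta\ge D|\Phi|^2+\chi_*^2\,\mathrm{tr}\big(A_*^{-1}\,\partial_x\Phi^\top\partial_x\Phi\big),
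$$

evaluated at $x^*$. It remains to show that $|\Phi|^2\ge K_0$ and $|c\cdot\partial_y\Phi|^2\ge K_1|c|^2$ for all $c\in\mathbb R^d$.

**Any position.** The inequality $p_1^2+p_2^2\ge4/5$ gives $K_0$. For $i\ne j$, the derivatives of $p_1(y_i)p_1(y_j)$ and $p_1(y_i)p_2(y_j)$ along $c$ are $3u$ and $\sqrt{15}\,v$, where

$$
u=c_iy_j+c_jy_i,\qquad v=3y_ju-\tfrac12c_i(3y_j^2+1).
$$

Cauchy–Schwarz applied to $3y_ju-v$ yields

$$
\tfrac92u^2+15v^2\ge\frac{(3y_j^2+1)^2}{4(2y_j^2+1/15)}\,c_i^2\ge\tfrac{27}{20}c_i^2 .
$$

The last step follows from $(3y_j^2-4/5)^2\ge0$. Summing over ordered pairs, and adding $3|c|^2$ from the linear terms, gives $K_1$.

**Centre.** Only $1$ and the $p_2(y_i)$ are nonzero, so $|\Phi|^2=1+5d/4$. The derivative in $y_i$ receives the squared contributions $3$ from $p_1(y_i)$, $63/4$ from $p_3(y_i)$, and $15/4$ from each of the $d-1$ products $p_1(y_i)p_2(y_j)$. Their sum is $15+15d/4$, and there are no cross terms.

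**R.m.s. offset.** Each of the $\binom d3$ products of three distinct linear factors equals $\pm1$, which gives $K_0$. With $\tilde c_i=c_i\,\mathrm{sgn}\,y_i$, their squared derivatives sum to

$$
3\sum_{i<j<l}(\tilde c_i+\tilde c_j+\tilde c_l)^2=3\binom{d-2}2|c|^2+3(d-2)\Big(\sum_i\tilde c_i\Big)^2 .
$$

This gives $K_1$. ∎
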